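# Equilateral sets in Heisenberg groups and rank-one symmetric spaces: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Cai and Yu proved that the largest equilateral sets in the Heisenberg group $\mathbb C^n\times\mathbb R$ with the Korányi metric have $2n+2$ points. We classify all equilateral sets in this group. Each of them extends to one with $2n+2$ points, and they are parametrised by orthonormal frames, as in Euclidean space. We prove the same classification for the quaternionic and octonionic Heisenberg groups, whose equilateral dimensions are $4n+4$ and $16$. It also holds for a wider class of step-two groups, and for all rank-one symmetric spaces of noncompact type. In every case the equilateral dimension is the topological dimension plus one. We show that this formula fails for some groups of Heisenberg type.

## 1. Introduction

A subset of a metric space $X$ is *$\delta$-equilateral* if any two of its distinct points are at distance $\delta>0$. The *equilateral dimension* $\dim_E X$ is the supremum of the sizes of equilateral subsets.

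### Previous results

Let $\mathfrak H^n_{\mathbb C}$ be the Heisenberg group with the Korányi metric.

- Chousionis and Tyson [3] studied equilateral triangles in $\mathfrak H^1_{\mathbb C}$ and asked whether five equidistant points exist.
- Platis [14] identified the space of equilateral triples in $\mathfrak H^1_{\mathbb C}$, modulo similarities, with a surface in $\mathbb R^3$.
- Kim and Platis [9] proved that $\dim_E\mathfrak H^1_{\mathbb C}=4$, by computing the points that complete a given triple.
- Jiang, Cai and Yu [8] proved that $\dim_E\mathfrak H^n_{\mathbb C}=2n+2$ for all $n$, by a signature count and one explicit construction.

The last is the strongest result we know of. Both [8] and [9] remark that the answer equals the Hausdorff dimension.

### The spaces

Throughout, $x\cdot y$ is the real Euclidean inner product, and $\mathbb F$ is one of $\mathbb R,\mathbb C,\mathbb H,\mathbb O$. For $x,y\in\mathbb F^n$ put $\langle x,y\rangle=\sum_i\bar y_ix_i$, so that $\operatorname{Re}\langle x,y\rangle=x\cdot y$.

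**Step-two groups.** Let $V,Z$ be finite-dimensional Euclidean spaces, and let $B:V\times V\to Z$ be bilinear and skew-symmetric. The group $G_B=V\times Z$ has product
$$(x,t)(y,s)=(x+y,\ t+s+2B(x,y)).$$
Its Korányi gauge is $\|(x,t)\|=(|x|^4+|t|^2)^{1/4}$, and we put $d(p,q)=\|q^{-1}p\|$. Thus
$$d\big((x,t),(y,s)\big)^4=|x-y|^4+|t-s+2B(x,y)|^2. \tag{1}$$
We identify $G_B$ with the Euclidean space $V\oplus Z=\mathbb R^D$.

The Heisenberg group $\mathfrak H^n_{\mathbb F}$ is the case $V=\mathbb F^n$, $Z=\operatorname{Im}\mathbb F$, $B(x,y)=\operatorname{Im}\langle x,y\rangle$, with $n=1$ if $\mathbb F=\mathbb O$.

Call $B$ *positive* if the kernel
$$\Psi_B(x,y)=(x\cdot y)^2+|B(x,y)|^2$$
is positive semidefinite. This means that $\sum_{i,j}c_ic_j\Psi_B(x_i,x_j)\ge0$ for all finite families $x_i\in V$ and $c_i\in\mathbb R$. We show in Section 3 that $d$ is then a metric, and that this class contains:

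- all the groups $\mathfrak H^n_{\mathbb F}$;
- the free step-two groups, with $B(x,y)=x\wedge y$;
- every step-two Carnot group with the gauge $(|x|^4+\lambda^2|t|^2)^{1/4}$, for all sufficiently small $\lambda>0$.

**Symmetric spaces.** The rank-one symmetric spaces of noncompact type are the hyperbolic spaces $\mathbf H^n_{\mathbb F}$, $n\ge2$, with $n=2$ if $\mathbb F=\mathbb O$. We use the projective model on the unit ball of $\mathbb F^n$, recalled in Section 3. We identify this ball with $\mathbb R^D=\mathbb F^n$ by the map $x\mapsto x/(1-|x|^2)$.

### New results

Let $\mathrm{St}_r(\mathbb R^D)$ be the Stiefel manifold of orthonormal $r$-frames. For affinely independent $p_0,\dots,p_r\in\mathbb R^D$ put
$$\Gamma(p_0,\dots,p_r)=(p_0;e_1,\dots,e_r)\in\mathbb R^D\times\mathrm{St}_r(\mathbb R^D),$$
where $e_1,\dots,e_r$ is the Gram–Schmidt orthonormalisation of $p_1-p_0,\dots,p_r-p_0$.

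**Theorem A.** *Let $X$ be a group $G_B$ with $B$ positive, or a space $\mathbf H^n_{\mathbb F}$, identified with $\mathbb R^D$ as above. Let $\delta>0$ and $1\le r\le D$.*

1. *Every equilateral subset of $X$ is affinely independent in $\mathbb R^D$.*
2. *The map $\Gamma$ is a homeomorphism from the space of ordered $\delta$-equilateral $(r+1)$-tuples onto $\mathbb R^D\times\mathrm{St}_r(\mathbb R^D)$.*
3. *The points at distance $\delta$ from every point of a given $r$-point $\delta$-equilateral set form a topological sphere of dimension $D-r$.*

*In particular, every equilateral set is contained in one with exactly $D+1$ points, and $\dim_EX=D+1$.*

This gives the following values.

| Space | Equilateral dimension |
|---|---|
| $\mathfrak H^n_{\mathbb C}$ | $2n+2$, as in [8] |
| $\mathfrak H^n_{\mathbb H}$ | $4n+4$ |
| $\mathfrak H^1_{\mathbb O}$ | $16$ |
| free step-two group on $m$ generators | $\binom{m+1}{2}+1$ |
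| $\mathbf H^n_{\mathbb C}$, $\mathbf H^n_{\mathbb H}$, $\mathbf H^2_{\mathbb O}$ | $2n+1$, $4n+1$, $17$ |

The Euclidean and real hyperbolic cases are classical. To our knowledge, the extension property and the classification are new already for $\mathfrak H^n_{\mathbb C}$ with $n\ge2$. So are the values below the first row, except for $m\le2$.

The Hausdorff dimensions of $\mathfrak H^n_{\mathbb H}$ and $\mathfrak H^1_{\mathbb O}$ are $4n+6$ and $22$. So the agreement with Hausdorff dimension noted in [8, 9] does not persist.

The classification determines the moduli space of all extremal configurations in the theorem of [8].

**Corollary B.** *Let $1\le r\le 2n+1$. Modulo translations, dilations and unitary rotations, the ordered equilateral $(r+1)$-tuples in $\mathfrak H^n_{\mathbb C}$ form a space homeomorphic to $U(n)\backslash\mathrm{St}_r(\mathbb R^{2n+1})$. For tuples of the maximum size $2n+2$, this is $U(n)\backslash O(2n+1)$, a closed manifold of dimension $n(n+1)$ with two components.*

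Equilateral spaces are the simplest ultrametric spaces. The same threshold holds for all finite ultrametric spaces.

**Theorem C.** *Let $X$ be as in Theorem A. A finite ultrametric space $Y$ embeds isometrically in $X$ if and only if $|Y|\le D+1$. In that case, every isometric embedding of a subset of $Y$ extends to $Y$.*

Kaplan's groups of Heisenberg type (H-type) are the standard common generalisation of the groups $\mathfrak H^n_{\mathbb F}$. Theorem A does not extend to all of them.

**Theorem D.** *For $k=4$ and $k=8$ there is an H-type group of dimension $D=3k$, with centre of dimension $k$, that contains an equilateral set of $D+2$ points for its Korányi metric.*

### Method and credit

Theorems A and C follow from a single inequality, condition (K2) below. For $\mathfrak H^n_{\mathbb C}$ it is a coordinate form of the signature count in [8]. Related linear-algebra upper bounds for $\ell_p^n$ appear in work of Swanepoel [15] and of Ge, Xu and Zhou [7], and the latter also record affine independence.

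The new point is that the same inequality gives *uniqueness* of an extension in each affine half-space. It also gives the a priori control needed to prove *existence* by Brouwer degree. Topological existence proofs for equilateral sets go back to Brass [1] and Dekster [5], who treated nearly Euclidean normed spaces.

## 2. A classification theorem for kernels

Call $K:\mathbb R^D\times\mathbb R^D\to[0,\infty)$ *admissible* if it is continuous and symmetric, vanishes exactly on the diagonal, and has the following two properties.

**(K1)** For every compact $C\subset\mathbb R^D$ and every $R>0$, the set $\{q: K(p,q)\le R\text{ for some }p\in C\}$ is bounded.

**(K2)** For all finite families $p_i\in\mathbb R^D$ and $c_i\in\mathbb R$,
$$\sum_ic_i=0\ \text{ and }\ \sum_ic_ip_i=0\quad\Longrightarrow\quad\sum_{i,j}c_ic_jK(p_i,p_j)\ge0 .$$

In approximation theory, (K2) is called conditional positive definiteness of order two [12].

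A *simplex matrix* is a matrix $\Delta=(|v_i-v_j|^2)_{0\le i,j\le r}$, where $v_0,\dots,v_r\in\mathbb R^r$ are affinely independent. If $\sum c_i=0$, then
$$\sum_{i,j}c_ic_j\Delta_{ij}=-2\Big|\sum_ic_iv_i\Big|^2\le0, \tag{2}$$
with equality only for $c=0$. A tuple $(p_0,\dots,p_r)$ *realises* $\Delta$ if $K(p_i,p_j)=\Delta_{ij}$ for all $i,j$.

**Theorem 2.1.** *Let $K$ be admissible, and let $\Delta=(\Delta_{ij})_{0\le i,j\le r}$ be a simplex matrix with $r\ge1$.*

*(a) Every realisation of $\Delta$ is affinely independent. In particular, there is none if $r>D$.*

*(b) Suppose that $p_0,\dots,p_{r-1}$ satisfy $K(p_i,p_j)=\Delta_{ij}$ for $i,j<r$. Let $A$ be their affine hull, and let $e$ be a vector not parallel to $A$. Then $A^+=A+(0,\infty)e$ contains exactly one point $p_r$ such that $(p_0,\dots,p_r)$ realises $\Delta$.*

*(c) If $r\le D$, then $\Gamma$ is a homeomorphism from the space of realisations of $\Delta$ onto $\mathbb R^D\times\mathrm{St}_r(\mathbb R^D)$.*

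**Proof of (a).** Suppose that $\sum c_i=0$ and $\sum c_ip_i=0$. By (K2), $\sum c_ic_j\Delta_{ij}\ge0$. By (2), $c=0$.

**Proof of uniqueness in (b).** Suppose that $p,q\in A^+$ both complete the tuple. Write $p=p'+\alpha e$ and $q=q'+\beta e$, with $p',q'\in A$ and $\alpha,\beta>0$. Then $\beta p-\alpha q=\beta p'-\alpha q'$. Since $p'$ and $q'$ are affine combinations of $p_0,\dots,p_{r-1}$, there are $c_0,\dots,c_{r-1}$ with
$$\sum_{i<r}c_ip_i+\beta p-\alpha q=0,\qquad \sum_{i<r}c_i+\beta-\alpha=0 .$$
Put $c_r=\beta-\alpha$. Apply (K2) to this relation, using $K(p_i,p)=K(p_i,q)=\Delta_{ir}$:
$$\begin{aligned}
0&\le\sum_{i,j<r}c_ic_j\Delta_{ij}+2(\beta-\alpha)\sum_{i<r}c_i\Delta_{ir}-2\alpha\beta K(p,q)\\
&=\sum_{i,j\le r}c_ic_j\Delta_{ij}-2\alpha\beta K(p,q).
\end{aligned}$$
The last double sum is nonpositive by (2). Hence $K(p,q)=0$, so $p=q$.

**Proof of existence in (b).** By the argument for (a), the points $p_0,\dots,p_{r-1}$ are affinely independent. So $L=A+\mathbb Re$ has dimension $r$. Let $T:L\to\mathbb R^r$ be the affine isomorphism with $Tp_i=v_i$ for $i<r$ and $T(p_0+e)=v_r$. For $p,q\in L$ and $0\le s\le1$ define
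$$K_s(p,q)=(1-s)\,|Tp-Tq|^2+s\,K(p,q).$$

The kernel $K_0$ satisfies (K2) on $L$ with equality, by the identity in (2). So every $K_s$ satisfies (K2) on $L$. Also $K_s$ vanishes on the diagonal, and $K_s(p_i,p_j)=\Delta_{ij}$ for $i,j<r$. Define
$$f_s:L\to\mathbb R^r,\qquad f_s(q)=\big(K_s(p_i,q)-\Delta_{ir}\big)_{0\le i<r}.$$
We need a zero of $f_1$ in $A^+$. The zeros of the maps $f_s$ have two properties.

- **No zero lies in $A$.** If $f_s(q)=0$, then $(p_0,\dots,p_{r-1},q)$ realises $\Delta$ for the kernel $K_s$. The proof of (a) used only (K2), so this tuple is affinely independent.
- **The zeros are bounded, uniformly in $s$.** If $f_s(q)=0$, then $|Tp_0-Tq|^2\le\Delta_{0r}$ or $K(p_0,q)\le\Delta_{0r}$. Each condition defines a bounded set, the second by (K1).

Let $U$ be the intersection of $A^+$ with an open ball of $L$ that contains all these zeros. Then $U$ is bounded and open in $L$, and no $f_s$ vanishes on its boundary. By homotopy invariance of the Brouwer degree,
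$$\deg(f_1,U,0)=\deg(f_0,U,0).$$

Now $f_0(q)=0$ means that $Tq$ has the same distances to $v_0,\dots,v_{r-1}$ as $v_r$ has. So $Tq$ is $v_r$ or its mirror image in the hyperplane $T(A)$. Hence $p_0+e$ is the only zero of $f_0$ in $U$. The Jacobian matrix of $f_0\circ T^{-1}$ at $v_r$ has the linearly independent rows $2(v_r-v_i)$, $i<r$. The degree is therefore $\pm1$, and $f_1$ has a zero in $U$.

**Proof of (c).** By (a), $\Gamma$ is defined and continuous on the space of realisations. Fix a point $p_0$ and an orthonormal frame $(e_1,\dots,e_r)$. A tuple starting at $p_0$ has this Gram–Schmidt frame exactly when
$$p_j\in\operatorname{aff}(p_0,\dots,p_{j-1})+(0,\infty)e_j\qquad(1\le j\le r).$$
Leading principal submatrices of $\Delta$ are simplex matrices. Applying (b) for $j=1,\dots,r$ in turn shows that exactly one realisation satisfies these conditions. So $\Gamma$ is bijective.

For compact $C$, the realisations with $p_0\in C$ form a closed subset of $(\mathbb R^D)^{r+1}$, which is bounded by (K1). Thus $\Gamma$ is proper. A proper continuous bijection between metric spaces is a homeomorphism. ∎

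## 3. The geometric kernels are admissible

For $x,y\in\mathbb F^n$ put
$$\Phi(x,y)=\sum_{i,j}(x_i\bar x_j)\cdot(y_i\bar y_j).$$
This is the Euclidean inner product of the arrays $(x_i\bar x_j)$ and $(y_i\bar y_j)$, so $\Phi$ is a positive semidefinite kernel. If $\mathbb F$ is associative, then
$$\Phi(x,y)=\sum_{i,j}\operatorname{Re}(x_i\bar x_jy_j\bar y_i)=\sum_{i,j}\operatorname{Re}(\bar y_ix_i\,\bar x_jy_j)=|\langle x,y\rangle|^2. \tag{3}$$
The identity $\Phi(x,y)=|\langle x,y\rangle|^2$ also holds for $\mathbb F=\mathbb O$ and $n=1$, where both sides equal $|x|^2|y|^2$.

### 3.1. Step-two groups

**Lemma 3.1.** *The map $B$ is positive in each of the following cases.*

1. *$G_B=\mathfrak H^n_{\mathbb F}$.*
2. *$Z=\Lambda^2V$ and $B(x,y)=x\wedge y$, where $|x\wedge y|^2=|x|^2|y|^2-(x\cdot y)^2$.*
3. *In an orthonormal basis of $Z$ the components of $B$ are $x\cdot J_ay$, and $\sum_a\|J_a\|_{\mathrm{op}}^2\le1$.*

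**Proof.** In case 1, $\Psi_B(x,y)=|\langle x,y\rangle|^2=\Phi(x,y)$. In case 2, $\Psi_B(x,y)=|x|^2|y|^2$. In case 3, put $M=\sum c_ix_ix_i^{\mathsf T}$. The Cauchy–Schwarz inequality for the Frobenius inner product gives
$$\sum_{i,j}c_ic_j\Psi_B(x_i,x_j)=\operatorname{tr}M^2+\sum_a\operatorname{tr}(MJ_aMJ_a^{\mathsf T})\ge\Big(1-\sum_a\|J_a\|^2_{\mathrm{op}}\Big)\operatorname{tr}M^2\ge0 .\qquad∎$$

For any $B$, the map $(x,t)\mapsto(x,\lambda t)$ identifies $G_B$, equipped with the gauge $(|x|^4+\lambda^2|t|^2)^{1/4}$, with $G_{\lambda B}$. By case 3, $\lambda B$ is positive for small $\lambda>0$. This justifies the list in the introduction.

The next lemma is Cygan's argument [4].

**Lemma 3.2.** *If $\Psi_B(x,y)\le|x|^2|y|^2$ for all $x,y$, then $d$ is a metric. This holds whenever $B$ is positive.*

**Proof.** Only the triangle inequality needs proof. For $p=(x,t)$ and $q=(y,s)$, the triangle inequality in $\mathbb R\oplus Z$ gives
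$$\begin{aligned}\|pq\|^2&=\big|(|x|^2,t)+(|y|^2,s)+2(x\cdot y,B(x,y))\big|\\&\le\|p\|^2+\|q\|^2+2|x||y|\le(\|p\|+\|q\|)^2 .\end{aligned}$$
If $B$ is positive, then $\Psi_B(x,y)^2\le\Psi_B(x,x)\Psi_B(y,y)=|x|^4|y|^4$. ∎

**Proposition 3.3.** *If $B$ is positive, then $K=d^4$ is admissible on $G_B=\mathbb R^D$.*

**Proof.** Let $p=(x,t)$ and $q=(y,s)$. By (1), $K$ is continuous and symmetric, and vanishes exactly on the diagonal. If $p$ and $K(p,q)$ are bounded, then (1) bounds first $y$ and then $s$. This proves (K1).

Expanding (1) gives
$$K(p,q)=2|x|^2|y|^2+4\Psi_B(x,y)+\ell(p,q)+\ell(q,p),$$
where
$$\ell(p,q)=|x|^4+|t|^2-4|x|^2\,(x\cdot y)-t\cdot s+4\,t\cdot B(x,y).$$
For fixed $p$, the function $\ell(p,q)$ is affine in $q$. So if $\sum c_j=0$ and $\sum c_jp_j=0$, then $\sum_jc_j\ell(p,p_j)=0$ for every $p$. Writing $p_i=(x_i,t_i)$, we obtain
$$\sum_{i,j}c_ic_jK(p_i,p_j)=2\Big(\sum_ic_i|x_i|^2\Big)^2+4\sum_{i,j}c_ic_j\Psi_B(x_i,x_j)\ge0 .\qquad∎$$

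### 3.2. Hyperbolic spaces

We use the standard distance formula in the ball model of $\mathbf H^n_{\mathbb F}$ [13, §19]. With the usual normalisation,
$$\cosh^2d(x,y)=\frac{|1-\langle x,y\rangle|^2+2R(x,y)}{(1-|x|^2)(1-|y|^2)}.$$
Here $R=0$ if $\mathbb F$ is associative. For $\mathbf H^2_{\mathbb O}$,
$$R(x,y)=\operatorname{Re}\big((x_1\bar x_2)(y_2\bar y_1)\big)-\operatorname{Re}\big((\bar x_2y_2)(\bar y_1x_1)\big).$$

In all cases $|\langle x,y\rangle|^2+2R(x,y)=\Phi(x,y)$. In the associative cases this is (3). In the octonionic case it follows from
$$\begin{aligned}
|\langle x,y\rangle|^2&=|x_1|^2|y_1|^2+|x_2|^2|y_2|^2+2\operatorname{Re}\big((\bar x_2y_2)(\bar y_1x_1)\big),\\
\Phi(x,y)&=|x_1|^2|y_1|^2+|x_2|^2|y_2|^2+2\operatorname{Re}\big((x_1\bar x_2)(y_2\bar y_1)\big).
\end{aligned}$$
The numerator in the distance formula is therefore $1-2\,x\cdot y+\Phi(x,y)$.

**Proposition 3.4.** *In the coordinates $p=x/(1-|x|^2)$, the kernel $K=\sinh^2d$ on $\mathbf H^n_{\mathbb F}$ is admissible.*

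**Proof.** The coordinate map is a homeomorphism from the ball onto $\mathbb R^D$, and closed metric balls in $\mathbf H^n_{\mathbb F}$ are compact. This gives every requirement except (K2).

With $p=x/(1-|x|^2)$ and $q=y/(1-|y|^2)$, the distance formula becomes
$$K(p,q)=-1-2\,p\cdot q+\frac{1+\Phi(x,y)}{(1-|x|^2)(1-|y|^2)}.$$
The first two terms contribute zero to the sum in (K2). The third term is a positive semidefinite kernel, because $1+\Phi$ is one. ∎

## 4. Proofs of Theorem A, Corollary B and Theorem C

Put $h(u)=u^2$ for the groups and $h(u)=\sinh u$ for the hyperbolic spaces. By Propositions 3.3 and 3.4, the kernel $K=h(d)^2$ is admissible.

**Proof of Theorem A.** A tuple is $\delta$-equilateral exactly when it realises the simplex matrix of a regular simplex with edge length $h(\delta)$. Parts 1 and 2 are therefore parts (a) and (c) of Theorem 2.1.

For part 3, order the given set as $p_0,\dots,p_{r-1}$, and let $e_1,\dots,e_{r-1}$ be its frame. By part 2, the map $p_r\mapsto e_r$ is a homeomorphism from the set of points that can be added onto the unit sphere of $\{e_1,\dots,e_{r-1}\}^\perp$. This sphere has dimension $D-r\ge0$.

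In particular, every equilateral set with at most $D$ points can be enlarged. By part 1, none has more than $D+1$ points. ∎

**Proof of Corollary B.** A translation and a dilation, both depending continuously on the tuple, normalise it so that $p_0=0$ and $\delta=1$. Two normalised tuples are equivalent exactly when they differ by a rotation $(z,t)\mapsto(Uz,t)$ with $U\in U(n)$.

By Theorem A, $\Gamma$ identifies the normalised tuples with $\mathrm{St}_r(\mathbb R^{2n+1})$. The rotations are orthogonal linear maps of $\mathbb R^{2n+1}$, so they commute with Gram–Schmidt orthonormalisation. This proves the first statement.

For $r=2n+1$, the Stiefel manifold is $O(2n+1)$, and $U(n)$ is a closed connected subgroup of it. The quotient is a closed manifold with two components, of dimension $n(2n+1)-n^2=n(n+1)$. ∎

**Proof of Theorem C.** We use Lemin's theorem [11] (see also [6]): an ultrametric space with $r+1$ points is isometric to an affinely independent subset of $\mathbb R^r$.

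Let $Y=\{y_0,\dots,y_r\}$ have ultrametric $d_Y$. We may assume $r\ge1$. Since $h$ is strictly increasing and $h(0)=0$, the function $h\circ d_Y$ is also an ultrametric. So $\Delta_{ij}=h(d_Y(y_i,y_j))^2$ is a simplex matrix. Its realisations are exactly the isometric embeddings of $Y$ in $X$. By Theorem 2.1, they exist if and only if $r\le D$.

To extend an embedding of a nonempty subset, list that subset first and apply Theorem 2.1(b) repeatedly. ∎

## 5. H-type groups with larger equilateral sets

For $z\in Z$, define the skew-symmetric map $J_z:V\to V$ by $z\cdot B(x,y)=x\cdot J_zy$. The group $G_B$ is of *H-type* if $J_z^2=-|z|^2I$ for all $z$.

In that case, let $y$ be a unit vector and let $(z_a)$ be an orthonormal basis of $Z$. The vectors $y$ and $J_{z_a}y$ are orthonormal. Hence
$$\Psi_B(x,y)=|P_yx|^2, \tag{4}$$
where $P_y$ is the orthogonal projection onto $\mathbb Ry+J_Zy$. By Lemma 3.2, $d$ is a metric on every H-type group.

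### Proof of Theorem D

We use the Poincaré–Miranda theorem [10]. Let $g_1,g_2$ be continuous on a closed rectangle. Suppose that $g_1\le0$ on the left side and $g_1\ge0$ on the right side, and that $g_2\le0$ on the bottom and $g_2\ge0$ on the top. Then $g_1$ and $g_2$ have a common zero.

**Step 1: the group.** Let $\mathbb F=\mathbb H$ or $\mathbb O$. Put $k=\dim_{\mathbb R}\mathbb F$ and $\varepsilon=1/k$. Take $V=\mathbb F^2$, $Z=\mathbb F$ and
$$B(x,y)=(x_1\cdot y_2-x_2\cdot y_1)+\operatorname{Im}(\bar y_1x_1-\bar y_2x_2).$$
For $z=z_0+z'$, with $z_0$ real and $z'$ imaginary, we have
$$J_zy=(z_0y_2+y_1z',\ -z_0y_1-y_2z').$$
Since $(wz')z'=-|z'|^2w$ for all $w\in\mathbb F$, it follows that $J_z^2=-|z|^2I$. So $G_B$ is of H-type and has dimension $3k$.

**Step 2: a distance formula.** Let $u,v\in\mathbb F$ be unit vectors, and put $g=u\cdot v$. For $\rho,\sigma>0$ and angles $\theta,\varphi$, let
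$$x=\sqrt\rho\,(u\cos\theta,\ u\sin\theta),\qquad y=\sqrt\sigma\,(v\cos\varphi,\ v\sin\varphi).$$
Write $\eta=\varphi-\theta$ and $\chi=\varphi+\theta$. Then
$$x\cdot y=\sqrt{\rho\sigma}\,g\cos\eta,\qquad B(x,y)=\sqrt{\rho\sigma}\,\big(g\sin\eta+\operatorname{Im}(\bar vu)\cos\chi\big).$$
Since $|\operatorname{Im}(\bar vu)|^2=1-g^2$, for *real* $t,s$ formula (1) gives
$$\begin{aligned}
d\big((x,t),(y,s)\big)^4={}&\big(\rho+\sigma-2g\sqrt{\rho\sigma}\cos\eta\big)^2+\big(t-s+2g\sqrt{\rho\sigma}\sin\eta\big)^2\\
&+4(1-g^2)\rho\sigma\cos^2\chi .
\end{aligned} \tag{5}$$

**Step 3: a family of equilateral sets.** Choose unit vectors $u_0,\dots,u_k\in\mathbb F$ with $u_i\cdot u_j=-\varepsilon$ for $i\ne j$. Define $\rho(\theta)>0$ and $t(\theta)>0$ by
$$4\rho(\theta)^2\big[(1+\varepsilon)^2+(1-\varepsilon^2)\cos^22\theta\big]=1,\qquad t(\theta)^2=\frac{1+\varepsilon}{2}-\rho(\theta)^2. \tag{6}$$
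Both functions are well defined and continuous, since $\rho(\theta)^2<1/4$. Put
$$p_i(\theta)=\Big(\sqrt{\rho(\theta)}\,(u_i\cos\theta,\ u_i\sin\theta),\ t(\theta)\Big),\qquad 0\le i\le k.$$
For fixed $\theta$, these $k+1$ points are pairwise at distance $1$. This follows from (6) and from (5) with $g=-\varepsilon$, $\eta=0$ and $\chi=2\theta$.

Let $w_1,\dots,w_k$ be the vertices of a regular simplex of edge length $1$ in the $(k-1)$-dimensional space $\operatorname{Im}\mathbb F$, centred at $0$. Then $|w_l|^2=(1-\varepsilon)/2$. The points $q_l=(0,w_l)$ are pairwise at distance $1$, and
$$d(p_i(\theta),q_l)^4=\rho(\theta)^2+t(\theta)^2+|w_l|^2=1$$
for all $i$, $l$ and $\theta$.

It remains to find $\theta,\varphi$ such that $d(p_i(\theta),p_j(\varphi))=1$ for all $i,j$. The points $p_i(\theta)$, $p_j(\varphi)$ and $q_l$ will then form an equilateral set of size $2(k+1)+k=3k+2$.

**Step 4: choosing the angles.** By (5), the number $d(p_i(\theta),p_j(\varphi))^4$ depends on $i,j$ only through whether $i=j$. Call it $F_1$ when $i=j$ (so $g=1$), and $F_2$ when $i\neq j$ (so $g=-\varepsilon$). Regard $F_1$ and $F_2$ as continuous functions of $(\eta,\chi)\in[0,\pi/2]^2$, where $2\theta=\chi-\eta$ and $2\varphi=\chi+\eta$.

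On the boundary of this square,
$$\cos^22\theta-\cos^22\varphi=\sin2\chi\,\sin2\eta=0 .$$
So on the boundary $\rho(\theta)=\rho(\varphi)=:\rho$ and $t(\theta)=t(\varphi)$. There (5) reduces to
$$F_1=4\rho^2(2-2\cos\eta),\qquad F_2=4\rho^2\big[1+2\varepsilon\cos\eta+\varepsilon^2+(1-\varepsilon^2)\cos^2\chi\big].$$
We check the four sides.

- If $\eta=0$, then $F_1=0\le F_2$.
- If $\eta=\pi/2$, then $F_1=8\rho^2\ge F_2$.
- If $\chi=\pi/2$, then $F_2\le4\rho^2(1+\varepsilon)^2\le1$ by (6).
- If $\chi=0$, put $c=\cos\eta\in[0,1]$. Then $\cos^22\theta=c^2$. Using (6) and $\varepsilon\le1/4$,
$$\begin{aligned}F_2-1&=4\rho^2\big[2+2\varepsilon c-(1+\varepsilon)^2-(1-\varepsilon^2)c^2\big]\\&=4\rho^2(1-c)\big[(1-\varepsilon^2)(1+c)-2\varepsilon\big]\ge0 .\end{aligned}$$

Apply the Poincaré–Miranda theorem to $g_1=F_1-F_2$ and $g_2=1-F_2$. It gives a point of the square at which $F_1=F_2=1$, as required. ∎

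**Remark.** Among H-type groups with $Z\ne0$, positivity of $B$ holds only for the groups $\mathfrak H^n_{\mathbb F}$. Indeed, let $y$ and $z$ be unit vectors and put $y'=J_zy$. By (4),
$$\Psi_B(y,y)=\Psi_B(y,y')=\Psi_B(y',y')=1.$$
If $\Psi_B$ is positive semidefinite, this forces $\Psi_B(\cdot,y)=\Psi_B(\cdot,y')$, so $P_y=P_{y'}$. That is the $J^2$-condition of Cowling, Dooley, Korányi and Ricci [2], who proved that it characterises these groups. We do not determine the exact equilateral dimension of the other H-type groups.
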